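\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the asymptotic behavior of the one-dimensional
polytropic ideal gas with stress-free ends and degenerate heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous polytropic gas which expands into a vacuum in one space
dimension, with heat conductivity proportional to a positive power of the
temperature. Cai, Peng and Peng proved that every strong solution converges in
$H^1$, at an algebraic rate, to a uniformly expanding state. We give a short
proof of their theorem. It rests on a differential inequality for the stress
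and the heat flux, which shows that a single instant of small entropy
production forces the solution to converge. No cut-off estimates for the
temperature and no energy estimate for the gradient of the specific volume are
needed.
\end{abstract}
\noindent{\bf Keywords:} Compressible Navier-Stokes system; Stress-free
boundary; Degenerate heat conductivity; Relative entropy; Rate of convergence

\section{Introduction}

Let $u>0$, $v$ and $\theta>0$ denote the specific volume, the velocity and the
absolute temperature of a viscous polytropic ideal gas, as functions of the
Lagrangian mass coordinate $x\in(0,1)$ and the time $t>0$. We take the
viscosity to be constant and the heat conductivity to be $\theta^\beta$ with
$\beta>0$. With the physical constants set equal to one, as in \cite{CPP}, the
motion obeys
\begin{gather}
u_t=v_x,\label{ns1}\\
v_t=\left(\frac{v_x-\theta}{u}\right)_x,\label{ns2}\\
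\theta_t=\frac{(v_x-\theta)v_x}{u}
+\left(\frac{\theta^\beta\theta_x}{u}\right)_x.\label{ns3}
\end{gather}
We prescribe the initial data
\begin{gather}
(u,v,\theta)(x,0)=(u_0,v_0,\theta_0)(x),\label{ini}
\end{gather}
and require the ends to be stress-free and thermally insulated:
\begin{gather}
\frac{v_x-\theta}{u}=0,\quad \theta_x=0\qquad\text{at } x=0,1.\label{bc}
\end{gather}
For each $c>0$, the uniform expansion
$(u,v,\theta)=(c(1+t),\,c(x-\frac12),\,c)$ satisfies
\eqref{ns1}-\eqref{ns3} and \eqref{bc}.

The large-data theory for $\beta=0$ begins with Kazhikhov-Shelukhin \cite{KS},
who treated a gas between fixed walls. Under the condition \eqref{bc}, and
still for $\beta=0$, the large-time behavior was studied by Okada \cite{Ok} and
Nagasawa \cite{Na1,Na2}; convergence to a uniform expansion, with a rate, is
proved in \cite{Na2}. For $\beta>0$, global solutions were constructed by
Jenssen-Karper \cite{JK}, Pan-Zhang \cite{PZ} and Duan-Guo-Zhu \cite{DGZ}, and
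exponential stability between fixed walls is due to Huang-Shi \cite{HS}. The
solutions considered here are those of Huang-Shi-Sun.

\begin{proposition}[\cite{HSS}]\label{prop}
Let $\beta>0$ and
\begin{gather}
u_0,v_0,\theta_0\in H^1(0,1),\qquad
\inf_{(0,1)}u_0>0,\qquad \inf_{(0,1)}\theta_0>0.\label{data}
\end{gather}
Then \eqref{ns1}-\eqref{bc} has a unique global strong solution. For every
$T>0$ it satisfies
\begin{equation}\label{reg}
\left\{\begin{array}{l}
u,v,\theta\in L^\infty(0,T;H^1),\qquad
u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\[1mm]
v_t,\theta_t,v_{xx},\theta_{xx}\in L^2(0,T;L^2),
\end{array}\right.
\end{equation}
and $C_0^{-1}\le u,\theta\le C_0$ on $[0,1]\times[0,T]$, where $C_0$ depends on
$\beta$, the initial data and $T$.
\end{proposition}

Our purpose is to give a simple proof of the following result of
Cai-Peng-Peng.

\begin{theorem}[{\cite[Theorem 1.1]{CPP}}]\label{main}
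Let $\beta>0$, assume \eqref{data}, and let $(u,v,\theta)$ be the solution in
Proposition \ref{prop}. Put
\begin{gather}
E_0\triangleq\int_0^1\Bigl(\frac12v_0^2+\theta_0\Bigr)dx,\quad
\bar v_0\triangleq\int_0^1v_0\,dx,\quad
A\triangleq2\sqrt{36+3(2E_0-\bar v_0^2)}-12.\label{A}
\end{gather}
There are positive constants $C$ and $\lambda$, depending only on $\beta$ and
the initial data, such that for all $x\in[0,1]$ and $t\ge0$,
\begin{gather}
C^{-1}\le\frac{u(x,t)}{1+t}\le C,\qquad C^{-1}\le\theta(x,t)\le C,\label{m1}\\
\left\|\Bigl(\frac{u}{1+t}-A,\ v-\bar v_0-A\bigl(x-\tfrac12\bigr),\
\theta-A\Bigr)(t)\right\|_{H^1(0,1)}\le C(1+t)^{-\lambda}.\label{m2}
\end{gather}
\end{theorem}

The proof in \cite{CPP}, which develops ideas of \cite{Na2,LL,HS}, has three
stages. Time-independent bounds for $u$, $\theta$ and their derivatives are
obtained through a chain of cut-off estimates, the limit is then identified,
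and finally the rate is derived. Wang-Zhang \cite{WZ} recently extended the
theorem to a decaying outer pressure and a viscosity $\theta^\alpha$ with
$\alpha$ small. Their argument also passes through large-data estimates of
$u_x$ and of the temperature which are uniform in time.

As in \cite{Na2,CPP}, we remove the expansion by setting
\begin{gather}
\hat t=\log(1+t),\qquad \hat u=\frac{u}{1+t},\qquad
\hat v=v-\bar v_0,\qquad \hat\theta=\theta.\label{change}
\end{gather}
The properties listed in Proposition \ref{prop} are preserved by this change.
From now on we work in the new variables and omit the hats. In terms of the
stress and the heat flux (with its sign reversed),
\begin{gather}
\sigma\triangleq\frac{v_x-\theta}{u},\qquad
q\triangleq\frac{\theta^\beta\theta_x}{u},\label{flux}
\end{gather}
the problem reads
\begin{gather}
u_t+u=v_x=u\sigma+\theta,\label{e1}\\
v_t=\sigma_x,\label{e2}\\
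\theta_t=\sigma v_x+q_x,\label{e3}\\
\sigma=q=0\qquad\text{at } x=0,1.\label{e4}
\end{gather}
Initially $v$ has mean zero and the energy is
$E\triangleq E_0-\frac12\bar v_0^2>0$. The definition \eqref{A} says that $A$
is the positive root of
\begin{gather}
A+\frac{A^2}{24}=E.\label{AE}
\end{gather}

Let us describe the strategy. We measure the distance from equilibrium by
\begin{gather}
Y(t)\triangleq\int_0^1u\,(\sigma^2+q^2)\,dx.\label{Y}
\end{gather}
Once $u$ is bounded above, $Y$ controls the distance of $(v,\theta)$ from its
limit, and the entropy production forces $Y$ to be small outside a set of times
of finite measure. The main point is that $Y'\le CY$ whenever $Y$ is small. This
inequality involves neither $u_x$ nor any smallness of $u-A$. Adding a multiple
of the relative entropy to $Y$ therefore gives a functional which, once small,
decays exponentially. The uniform bounds for $\theta$ come out as a consequence,
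and the convergence of $u$ is read off at the end from an explicit formula.
Proposition \ref{prop} serves only to justify the calculations and to cover one
bounded initial time interval. Nothing is needed about the growth of its bounds
with $T$.

Several ingredients are known. The formula for $u$ and its use with Gronwall's
inequality go back to \cite{KS}, and are applied to this problem in
\cite[Lemma 2.2]{CPP}. The entropy identity \eqref{ent} below, and the use of
energy conservation to estimate $\theta-A$, appear in \cite[Lemma 4.2]{CPP},
where they enter after all the uniform bounds have been proved. The multiplier
$\theta^\beta\theta_t$ is used in \cite[Lemma 2.7]{CPP}, and $L^2$ estimates
based on the equation for the stress are used by Li \cite{Li}. Adding the
relative entropy to a higher-order energy is a familiar device, see
\cite[Section 4]{CPP} and \cite{LLS}, and waiting for a time of small
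dissipation is an idea as old as Leray's work \cite{Le}. Our contribution is to
observe that the estimates close on $Y$ alone, so that the first two stages of
\cite{CPP} can be dropped, apart from the entropy estimate and the bounds for
$u$.

\section{Proof of Theorem 1.1: a priori estimates}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(0,1)$ and
$L^\infty(0,1)$, and set
\begin{gather*}
\psi\triangleq v-A\bigl(x-\tfrac12\bigr),\qquad
\bar\theta(t)\triangleq\int_0^1\theta\,dx,\\
H(t)\triangleq\int_0^1\Bigl(\frac12\psi^2+\theta-A-A\log\frac\theta A\Bigr)dx,
\qquad
V(t)\triangleq\int_0^1\Bigl(\frac{u\sigma^2}{\theta}
+\frac{uq^2}{\theta^{\beta+2}}\Bigr)dx.
\end{gather*}
By \eqref{reg}, the functions $u,v,\theta$ are continuous in time with values in
$H^1$, so $H$, $V$ and $Y$ are continuous and nonnegative. In Sections 2 and 3,
all constants depend only on $\beta$, $E$, $H(0)$, $\inf u_0$ and $\sup u_0$.
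The value of $C$ may change from line to line.

We start with the conservation laws and the entropy identity.

\begin{lemma}\label{l1}
For all $t\ge0$,
\begin{gather}
\int_0^1v\,dx=\int_0^1\psi\,dx=0,\qquad
\bar\theta+\frac12\|v\|^2=E,\label{cons}\\
H'+AV=0.\label{ent}
\end{gather}
Consequently,
\begin{gather}
\|\psi\|\le C,\qquad C^{-1}\le\bar\theta\le E,\qquad
\int_0^\infty V\,dt\le C.\label{basic}
\end{gather}
\end{lemma}

\begin{proof}
To get \eqref{cons}, integrate $v_t=\sigma_x$ and
$(\theta+\frac12v^2)_t=(\sigma v+q)_x$ over $(0,1)$ and use \eqref{e4}. Since
$\psi_t=\sigma_x$ and $\psi_x=v_x-A$, integration by parts gives
\begin{align*}
H'&=\int_0^1\Bigl(-\sigma(v_x-A)+\Bigl(1-\frac A\theta\Bigr)\sigma v_x
-\frac{Aq\theta_x}{\theta^2}\Bigr)dx\\
&=-A\int_0^1\Bigl(\frac{\sigma(v_x-\theta)}{\theta}
+\frac{q\theta_x}{\theta^2}\Bigr)dx=-AV.
\end{align*}
Thus $H\le H(0)$ and $A\int_0^\infty V\,dt\le H(0)$. Jensen's inequality yields
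$-A-A\log(\bar\theta/A)\le H(0)$, which bounds $\bar\theta$ from below.
\end{proof}

Next we bound $u$ from above and compare $Y$ with the entropy production.

\begin{lemma}\label{l2}
For all $x\in[0,1]$ and $t\ge0$,
\begin{gather}
u(x,t)\le C,\qquad \min\{Y(t),1\}\le CV(t).\label{up}
\end{gather}
In particular,
\begin{gather}
\operatorname{meas}\{t\ge0:\ Y(t)>\eta\}\le C/\eta
\qquad\text{for } 0<\eta\le1.\label{meas}
\end{gather}
\end{lemma}

\begin{proof}
Let $B(x,t)\triangleq\exp\int_0^x\psi(\xi,t)\,d\xi$. Then $C^{-1}\le B\le C$ by
\eqref{basic}, and $B_t=\sigma B$ by \eqref{e2} and \eqref{e4}. Hence
\eqref{e1} becomes $(u/B)_t+u/B=\theta/B$, that is,
\begin{gather}
\frac uB(x,t)=e^{-t}\,\frac uB(x,0)
+\int_0^te^{s-t}\,\frac\theta B(x,s)\,ds.\label{rep}
\end{gather}
At each time, $\theta$ takes the value $\bar\theta\le E$ at some point. By
Cauchy's inequality,
\begin{align*}
\|\theta\|_\infty^{\frac{\beta+1}2}
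&\le C+C\int_0^1\theta^{\frac{\beta-1}2}|\theta_x|\,dx\\
&\le C+C\Bigl(\int_0^1\frac{uq^2}{\theta^{\beta+2}}\,dx\Bigr)^{\frac12}
\Bigl(\int_0^1u\theta\,dx\Bigr)^{\frac12}
\le C+C\bigl(V\|u\|_\infty\bigr)^{\frac12},
\end{align*}
and therefore
\begin{gather}
\|\theta\|_\infty\le1+\|\theta\|_\infty^{\beta+1}
\le C+CV\|u\|_\infty.\label{thV}
\end{gather}
Inserting this in \eqref{rep}, we find
$\|u(t)\|_\infty\le C+C\int_0^tV\|u\|_\infty\,ds$. Gronwall's inequality and
\eqref{basic} give $u\le C$.

The second inequality in \eqref{up} is trivial if $V\ge1$. If $V\le1$, then
$\theta\le C$ by \eqref{thV}, and so $Y\le CV$ by the definitions of $Y$ and
$V$. Finally, \eqref{meas} follows from
$\int_0^\infty\min\{Y,1\}\,dt\le C$.
\end{proof}

The next lemma shows that $Y$ controls the distance of $(v,\theta)$ from the
limit state.

\begin{lemma}\label{l3}
There is a constant $\delta\in(0,1]$ such that, at every time at which
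$Y\le\delta$,
\begin{gather}
\frac A2\le\theta\le\frac{3A}2,\qquad
H+\|\psi\|_{H^1}^2+\|\theta-A\|_{H^1}^2\le CY.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Since $u\le C$, we have $\|u\sigma\|+\|uq\|\le CY^{1/2}$ at all times. From
$(\theta^{\beta+1})_x=(\beta+1)uq$ we get
\begin{gather*}
\bar\theta^{\beta}\,|\theta-\bar\theta|
\le|\theta^{\beta+1}-\bar\theta^{\beta+1}|\le(\beta+1)\|uq\|,
\end{gather*}
so that $\|\theta-\bar\theta\|_\infty\le CY^{1/2}$ by \eqref{basic}. The
function $g\triangleq v-\bar\theta(x-\frac12)$ has mean zero and
$g_x=u\sigma+\theta-\bar\theta$. Hence $\|g\|\le\|g_x\|\le CY^{1/2}$. Now
\eqref{AE}, \eqref{cons} and $\int_0^1(x-\frac12)^2dx=\frac1{12}$ give
\begin{gather*}
(A-\bar\theta)\Bigl(1+\frac{A+\bar\theta}{24}\Bigr)
=E-\bar\theta-\frac{\bar\theta^2}{24}
=\frac12\int_0^1g\,\Bigl(v+\bar\theta\bigl(x-\tfrac12\bigr)\Bigr)dx.
\end{gather*}
As $\|v\|$ and $\bar\theta$ are bounded, $|A-\bar\theta|\le C\|g\|$. Therefore
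\begin{gather}
\|\theta-A\|_\infty\le C_1Y^{1/2}\label{thA}
\end{gather}
for some constant $C_1$. Since $\psi$ has mean zero and
$\psi_x=u\sigma+\theta-A$, we also have $\|\psi\|_{H^1}\le CY^{1/2}$.

Take $\delta\triangleq\min\{1,A^2/(4C_1^2)\}$. If $Y\le\delta$, then
$|\theta-A|\le A/2$ by \eqref{thA}. The remaining bounds follow from
$\theta_x=\theta^{-\beta}uq$ and
$\theta-A-A\log(\theta/A)\le(\theta-A)^2/\theta$.
\end{proof}

\begin{lemma}\label{l4}
For all $x\in[0,1]$ and $t\ge0$, we have $u(x,t)\ge C^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{meas}, there is a constant $N$ such that every time interval of
length $N$ contains a set of measure at least one on which $Y\le\delta$, and
hence $\theta\ge A/2$. For $t\ge N$, we apply this to $[t-N,t]$ and see that the
integral in \eqref{rep} is at least $C^{-1}e^{-N}$. For $t\le N$, the first term
on the right of \eqref{rep} is at least $C^{-1}e^{-N}$.
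\end{proof}

\section{Stability of the solutions}

In this section we show that the solution enters the region $Y\le\delta$ and
never leaves it. The following lemma is the key estimate.

\begin{lemma}\label{l5}
The function $Y$ is locally absolutely continuous, and
\begin{gather}
Y'\le CY\qquad\text{for almost every $t$ such that } Y(t)\le\delta.\label{YY}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $u\sigma=v_x-\theta$ and
$uq=(\theta^{\beta+1})_x/(\beta+1)$ in time gives
\begin{gather}
(u\sigma)_t=\sigma_{xx}-\theta_t,\qquad
(uq)_t=(\theta^\beta\theta_t)_x.\label{fluxeq}
\end{gather}
We test these equations with $\sigma$ and $q$ respectively, and add. Using
\eqref{e4} and $q_x=\theta_t-\sigma v_x$, we obtain
\begin{gather}
\frac12Y'+\|\sigma_x\|^2+\int_0^1\theta^\beta\theta_t^2\,dx
=\int_0^1\theta_t\,\sigma\,(\theta^\beta v_x-1)\,dx
-\frac12\int_0^1u_t\,(\sigma^2+q^2)\,dx.\label{Yid}
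\end{gather}

This step is legitimate in the class \eqref{reg}. Indeed, by \eqref{reg},
\eqref{e4} and \eqref{fluxeq}, both $p=u\sigma$ and $p=uq$ belong to
\[
W\triangleq\{p\in L^2(0,T;H_0^1):\ p_t\in L^2(0,T;H^{-1})\}.
\]
The space $W$ embeds continuously in $C([0,T];L^2)$ and contains
$C^1([0,T];H^1_0)$ as a dense subspace \cite[Chapter 1]{LM}. Since
$1/u\in L^\infty(0,T;H^1)$ and $u_t\in L^2(0,T;L^\infty)$, the time-integrated
form of
\[
\frac d{dt}\int_0^1\frac{p^2}{u}\,dx
=2\Bigl\langle p_t,\frac pu\Bigr\rangle-\int_0^1\frac{u_tp^2}{u^2}\,dx
\]
extends by density to all $p\in W$. This proves \eqref{Yid} and the absolute
continuity of $Y$.

Now consider a time at which $Y\le\delta\le1$. By \eqref{coer}, we have
$A/2\le\theta\le3A/2$ and $\|v_x\|\le A+\|\psi_x\|\le C$. Young's inequality
then gives
\begin{gather*}
\int_0^1\theta_t\,\sigma\,(\theta^\beta v_x-1)\,dx
\le\int_0^1\theta^\beta\theta_t^2\,dx+C\|\sigma\|_\infty^2.
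\end{gather*}
By \eqref{e1}, $-u_t=u-\theta-u\sigma\le u(1+\|\sigma\|_\infty)$, so
\begin{gather*}
-\frac12\int_0^1u_t\,(\sigma^2+q^2)\,dx
\le\frac12\bigl(1+\|\sigma\|_\infty\bigr)Y\le Y+\|\sigma\|_\infty^2.
\end{gather*}
Finally, $\|\sigma\|_\infty^2\le2\|\sigma\|\,\|\sigma_x\|$ by \eqref{e4}, and
$\|\sigma\|^2\le CY$ by Lemma \ref{l4}. Hence \eqref{Yid} yields
\[
\frac12Y'+\|\sigma_x\|^2\le Y+CY^{1/2}\|\sigma_x\|\le CY+\|\sigma_x\|^2,
\]
which is \eqref{YY}.
\end{proof}

\begin{lemma}\label{l6}
There are constants $T_*>0$ and $\lambda\in(0,\frac12]$ such that
\begin{gather}
Y(t)\le\delta e^{-2\lambda(t-T_*)}\qquad\text{for all } t\ge T_*.\label{Ydec}
\end{gather}
\end{lemma}

\begin{proof}
Let $L\triangleq Y+KH$ with $K>0$. Where $Y\le\delta$, we have $Y\le CV$ by
\eqref{up} and $H\le CY$ by \eqref{coer}. In view of \eqref{ent} and \eqref{YY},
we can therefore fix $K$ large, and then $C_2\ge1$, so that
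\begin{gather}
L'\le CY-KAV\le-Y,\qquad Y\le L\le C_2Y\qquad\text{where } Y\le\delta,\label{L}
\end{gather}
the first inequality holding almost everywhere. Put
$\lambda\triangleq1/(2C_2)$.

By \eqref{meas} with $\eta=\delta/(2C_2)$, there are a constant $T_*$ and a time
$t_0\in[0,T_*]$ such that $Y(t_0)\le\delta/(2C_2)$, and thus
$L(t_0)\le\delta/2$. Let $[t_0,t_1)$ be the maximal interval on which
$L<\delta$. On this interval $Y\le L<\delta$, so \eqref{L} gives
$L'\le-2\lambda L$ and
\[
L(t)\le\frac\delta2\,e^{-2\lambda(t-t_0)}.
\]
By continuity $t_1=\infty$, and \eqref{Ydec} follows.
\end{proof}

\section{Rate of convergence}

It remains to include the initial time interval and to recover the specific
volume. In this section $C$ depends on $\beta$ and the initial data.

\begin{theorem}\label{t41}
With $\lambda$ as in Lemma \ref{l6}, the solution of \eqref{e1}-\eqref{e4}
satisfies, for all $t\ge0$,
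\begin{gather}
C^{-1}\le u,\theta\le C,\qquad
\|(u-A,\psi,\theta-A)(t)\|_{H^1}\le Ce^{-\lambda t}.\label{final}
\end{gather}
\end{theorem}

\begin{proof}
The pointwise bounds for $u$ are contained in Lemmas \ref{l2} and \ref{l4}. For
$t\ge T_*$, Lemmas \ref{l3} and \ref{l6} give
\begin{gather}
C^{-1}\le\theta\le C,\qquad
\|\psi(t)\|_{H^1}+\|\theta(t)-A\|_{H^1}\le Ce^{-\lambda t}.\label{vth}
\end{gather}
On $[0,T_*]$ the solution is bounded in $H^1$, and $\theta$ is bounded above and
away from zero, by Proposition \ref{prop}. These bounds, like $T_*$ itself, are
determined by $\beta$ and the initial data. After enlarging $C$, we have
\eqref{vth} for all $t\ge0$.

We now return to \eqref{rep}. Since $|\log B|\le\|\psi\|\le C$ and
$B_x=\psi B$,
\[
\|B-1\|_{H^1}+\|B^{-1}-1\|_{H^1}\le C\|\psi\|\le Ce^{-\lambda t}.
\]
As $H^1(0,1)$ is an algebra, this and \eqref{vth} imply
$\|\theta/B-A\|_{H^1}\le Ce^{-\lambda t}$. We subtract
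$A=e^{-t}A+\int_0^te^{s-t}A\,ds$ from \eqref{rep} and use $\lambda\le\frac12$ to
get
\[
\Bigl\|\frac uB(t)-A\Bigr\|_{H^1}
\le Ce^{-t}+C\int_0^te^{s-t}e^{-\lambda s}\,ds\le Ce^{-\lambda t}.
\]
The identity $u-A=B\,(u/B-A)+A\,(B-1)$ now completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Undo the change of variables \eqref{change}. Then $e^{-\lambda\hat t}$ becomes
$(1+t)^{-\lambda}$, and \eqref{final} becomes \eqref{m1} and \eqref{m2}. \qed

\begin{remark}
The exponent $\lambda$ and the time $T_*$ depend only on $\beta$, $E$, $H(0)$,
$\inf u_0$ and $\sup u_0$, and thus on no derivative of the data. Moreover, the
argument uses only $\beta\ge0$. It applies without change to solutions with
constant heat conductivity that have the properties listed in Proposition
\ref{prop}, which is the case studied in \cite{Na2}.
\end{remark}

\end{document}
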